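# Fixed spaces in irreducible linear groups: from one third to one quarter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guralnick and Malle proved Neumann's conjecture that every nontrivial irreducible subgroup of GL(V) contains an element whose fixed space has dimension at most (1/3) dim V. We show that 1/3 can be replaced by 1/4, over every field, unless the group is a subgroup of SO₃ in its natural representation. The constant 1/4 is best possible. We also construct irreducible groups of unbounded degree in which every element fixes at least one fifth of the space. The best previous examples gave one ninth.

## 1. Introduction

For a linear map $g$ of a nonzero finite-dimensional space $W$, let $C_W(g)$ be its fixed space and put
$$f_W(g)=\dim C_W(g)/\dim W.$$
We write $f$ for $f_V$.

**Previous results.** Let $G\neq1$ be an irreducible subgroup of $\mathrm{GL}(V)$. Neumann [N] found an element with $f(g)\le 7/18$ when $G$ is finite and solvable, and conjectured the bound $1/3$. After work in [SS], [IKMM] and [GMa], Guralnick and Malle proved the conjecture for all $G$ [GM1, Theorem 1.3]. The group $\mathrm{SO}_3$ attains $1/3$.

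They remarked that the bound can probably be improved in large dimension. They also gave examples of unbounded dimension with $f(g)\ge 1/9$ for all $g$ [GM1, Example 6.5].

Better bounds are known for special classes. These include primitive finite complex groups of large degree [GM1, §6], compact simple Lie groups [GLM], and finite groups of prime degree in large characteristic [GM2]. For general irreducible groups I know of no improvement on $1/3$, even asymptotically. It is still the bound used in the 2026 paper [GGL], which treats the analogous problem for non-affine primitive permutation groups.

**New results.**

**Theorem A.** *Let $V$ be a finite-dimensional vector space over any field $k$, and let $G\ne1$ be an irreducible subgroup of $\mathrm{GL}(V)$, finite or infinite. Exactly one of the following holds.*

1. *Some $g\in G$ satisfies $\dim C_V(g)\le\frac14\dim V$.*
2. *$\operatorname{char}k\neq2$, the ring $D=\operatorname{End}_G(V)$ is a field, $\dim_DV=3$, and $G$ lies in the special orthogonal group of a nondegenerate quadratic form on $V$ over $D$.*

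*In particular, (1) holds whenever $G$ is absolutely irreducible and $\dim V\ne3$.*

The two cases are exclusive because, in characteristic not 2, every nonidentity element of $\mathrm{SO}_3$ has a one-dimensional fixed space.

The constant $1/4$ is sharp. If $k$ is algebraically closed of characteristic not 3, then $\mathrm{PGL}_3(k)$ acts irreducibly on the 8-dimensional space $\mathfrak{sl}_3(k)$. Every element has a fixed space of dimension at least 2.

**Theorem B.** *Let $\operatorname{char}k\neq2$ and $q=16^m$ with $m\ge1$. There is a finite solvable absolutely irreducible subgroup of $\mathrm{GL}_{5q^3}(k)$ with $\min_g f(g)=1/5$.*

So the best constant as $\dim V\to\infty$, previously known to lie in $[1/9,1/3]$, lies in $[1/5,1/4]$. We do not determine its exact value.

The proof of Theorem A uses the classification of finite simple groups. From [GM1] we take the use of Scott's lemma, the averaging over cosets of an abelian normal subgroup, and the reduction to finite groups. Derangements of prime power order were applied to this problem in [GM2].

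## 2. Tools

We use the following published results on finite groups.

**(F1)** [Sc] Let $X=\langle x,y\rangle$ and $xyz=1$. If $X$ has no trivial composition factor on $W$, then $f_W(x)+f_W(y)+f_W(z)\le1$. If $X$ acts transitively on $m$ points, then $c(x)+c(y)+c(z)\le m+2$, where $c$ counts cycles (Ree's inequality).

**(F2)** Every nonidentity element of a nonabelian simple group $S$ belongs to a generating pair [GK]. If $S\ne \mathrm O_8^+(2)$, the second generator can be chosen of order prime to 6 [GM1, Theorem 1.6]. Every quasisimple group is generated by two conjugate elements of order prime to 6 [GM1, Corollary 8.3].

**(F3)** [FKS] A group acting transitively on more than one point contains a fixed-point-free element of prime power order.

**(F4)** [GMa, Theorem 1.1] If a normal subgroup $X$ has no trivial composition factor on $W$, then the average of $f_W$ over each coset of $X$ is at most $1/2$.

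We also use standard subgroups of simple groups, the ordinary and Brauer character tables of six small groups [At, JLPW], and the list of primitive groups of degree at most 23 [DM].

In Sections 2–6, groups are finite and $k$ is algebraically closed of characteristic $p\ge0$. We use three elementary facts repeatedly.

- Fixed space dimensions are subadditive along invariant filtrations.
- If $x,y$ commute and have coprime orders, then $C_W(xy)=C_W(x)\cap C_W(y)$.
- If $g$ cyclically permutes the summands of $W=W_1\oplus\dots\oplus W_d$, then
$$f_W(g)=\tfrac1d\,f_{W_1}(g^d).\tag{2.1}$$

**Lemma 2.1.** *Let $L$ be a quasisimple group generated by two conjugates of $x$, with no trivial composition factor on $W$. If $c\in\mathrm{GL}(W)$ commutes with $L$, then $f_W(xc)\le1/2$.*

*Proof.* Passing to composition factors, we may assume that $L$ is irreducible and $c$ is scalar. If an eigenspace of $x$ had dimension greater than $\frac12\dim W$, the two generators would have a common eigenvector. This is impossible. ∎

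Consider the condition
$$f(g)>1/4\quad\text{for every element $g$ of the group}.\tag{$*$}$$
Sections 3–6 prove the following.

**Theorem A′.** *If a finite irreducible group $1\ne G\le\mathrm{GL}(V)$ satisfies $(*)$, then $p\ne2$, $\dim V=3$, and $G\le \mathrm{SO}_3(k)$ for some nondegenerate form.*

## 3. Simple groups

**Proposition 3.1.** *Let $S$ be nonabelian simple. Let $V\ne0$ be a semisimple $kS$-module without trivial constituents that satisfies $(*)$. Then $p\neq2$ and $V$ has a constituent of dimension 3. Moreover, either $S=\mathrm L_2(q)$ with $q$ a power of $p$, or $S=A_5$ and $p\ne5$.*

*Proof.* **Step 1: involutions have negative trace.** Let $s\in S$ be an involution. By (F2), $S=\langle s,x\rangle$ for some $x$. Now (F1) and $(*)$ give $f(s)<1/2$. In characteristic 2 an involution has $f(s)\ge1/2$, so $p\ne2$.

Let $\varphi$ be the ordinary or Brauer character of $V$, divided by $\dim V$. Then
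$$\varphi(s)<0\quad\text{for every involution }s\in S.\tag{3.1}$$

**Step 2: forbidden subgroups.** We show that $S$ contains none of the following.

- (a) A group $Q\langle y\rangle$, where $Q$ is an elementary abelian 2-group and $y$ has prime order $\ell\ge5$ and acts nontrivially on $Q$.
- (b) $M_{11}$, or a central quotient of $\mathrm{SL}_3(q)$ or $\mathrm{SU}_3(q)$ with $q$ odd.

In case (a), replace $Q$ by $[Q,y]$. Then $y$ permutes the nontrivial characters of $Q$ in cycles of length $\ell$. Put $u=\dim C_V(Q)/\dim V$. By (3.1), $u<1/|Q|$. By (2.1),
$$f(y)\le u+(1-u)/\ell.$$
We have $|Q|\ge16$ if $\ell=5$, and $|Q|\ge8$ if $\ell\ge7$. In both cases $f(y)<1/4$, contrary to $(*)$.

In case (b), regard $V$ as a module for $X=M_{11}$ or $X=\mathrm{SL}_3^\epsilon(q)$, where $\epsilon=1$ means linear and $\epsilon=-1$ means unitary. In $\mathrm{SL}_3^\epsilon(q)$, semisimple elements with the same eigenvalues are conjugate. The group $X$ has centre of odd order and one class of involutions. On this class $\varphi$ takes a value $\varphi_2<0$. It suffices to find $a\in X$ with
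$$f(a)\le(1+3\varphi_2)/4.\tag{3.2}$$

*Suppose that $X=M_{11}$ or $q\equiv-\epsilon\pmod 4$.* A Sylow 2-subgroup $T$ is semidihedral. All elements of order 4 are conjugate in $X$; let $\varphi_4$ be the value of $\varphi$ on them. Let $\langle a\rangle$ be cyclic of index 2 in $T$. Let $b$ be the dimension of the $(-1)$-eigenspace of $a$, divided by $\dim V$.

Half the elements of $T\setminus\langle a\rangle$ are involutions and half have order 4. There is a linear character of $T$ equal to $1$ on the former, to $-1$ on the latter, and to $-1$ on $a$. Its multiplicity in $V$ is nonnegative, so
$$\tfrac12 b+\tfrac14(\varphi_2-\varphi_4)\ge0.$$
Since $\langle a^2\rangle$ contains an element of order 4,
$$f(a)+b=f(a^2)\le\tfrac14(1+\varphi_2+2\varphi_4).$$
These two inequalities give (3.2).

*Suppose that $q\equiv\epsilon\pmod4$.* Let $T\le X$ consist of the 32 matrices $\operatorname{diag}(M,(\det M)^{-1})$, where $M$ is a monomial $2\times2$ matrix with nonzero entries in $\{\pm1,\pm i\}$. In the unitary case we use an orthonormal basis. The product of the nonzero entries of $M$ defines a linear character $\theta$ of $T$, which we regard as complex-valued. The character $\theta+\theta^3+2\theta^2$ takes the values $4,0,-2$ where $\theta=1,-1,\pm i$, respectively.

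Let $w=\operatorname{diag}(i,-i,1)$. Choose $a\in T$ with $M$ antidiagonal and $\theta(a)=i$. The eigenvalues of $a$ are $\sqrt i,-\sqrt i,i$, so $a$ has order 8 and is conjugate to $a^5$. Comparing eigenvalues gives the following.

- The elements with $\theta=1$ are the identity, five involutions and two conjugates of $w$.
- The elements with $\theta=\pm i$ are four conjugates of $w$, two conjugates of each of $a^2,a^{-2}$, and four conjugates of each of $a,a^{-1}$.

Put $\alpha=\operatorname{Re}\varphi(a)$ and $\beta=\operatorname{Re}\varphi(a^2)$. The inner product of $\varphi|_T$ with $\theta+\theta^3+2\theta^2$ is nonnegative. The terms in $\varphi(w)$ cancel, leaving
$$1+5\varphi_2-2\beta-4\alpha\ge0.$$
Hence $8f(a)=1+\varphi_2+2\beta+4\alpha\le2+6\varphi_2$, which is (3.2).

**Step 3: $S$ is $\mathrm L_2(q)$ with $q$ odd, $\mathrm U_3(4)$, or $A_7$.** We go through the classification, noting that $A_5=\mathrm L_2(4)=\mathrm L_2(5)$, $\mathrm L_3(2)=\mathrm L_2(7)$ and $A_6=\mathrm{Sp}_4(2)'=\mathrm L_2(9)$.

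*Alternating groups.* For $n\ge8$, $A_n$ contains $2^3{:}7$.

*Lie type in odd characteristic.* The group $\mathrm{PSp}_4(q)=\Omega_5(q)$ contains $2^4{:}5$, and ${}^2G_2(q)$ contains $2^3{:}7$. Every other group except $\mathrm L_2(q)$ contains a central quotient of $\mathrm{SL}_3(q)$ or $\mathrm{SU}_3(q)$.

*Lie type in characteristic 2.*

- For $q\ge8$, the groups $\mathrm L_2(q)$, ${}^2B_2(q)$ and $\mathrm U_3(q)$ contain the Frobenius group $q{:}(q-1)$, and $q-1$ has a prime divisor at least 5.
- For $q\ge4$, the groups $\mathrm L_3(q)$ and $\mathrm{Sp}_4(q)$ contain $q^2{:}\mathrm{SL}_2(q)$ and $q^3{:}\mathrm{SL}_2(q)$ respectively. These have subgroups of type (a).
- For all even $q$, the groups $\mathrm{SL}_4(q)$, $\mathrm{SU}_4(q)$ and $\mathrm{Sp}_6(q)$ contain $q^3{:}\mathrm{SL}_3(q)$, $q^4{:}\mathrm{SL}_2(q^2)$ and $q^6{:}\mathrm{SL}_3(q)$ respectively. These also have subgroups of type (a). Every larger classical group, and each of $F_4,E_6,{}^2E_6,E_7,E_8$, contains one of these three groups.
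- The groups $G_2(q)'$ and ${}^3D_4(q)$ contain $G_2(2)'=\mathrm U_3(3)$. The group ${}^2F_4(q)'$ contains $\mathrm L_3(3)$.

*Sporadic groups* [At]. The groups $M_{22},J_1,J_2,J_3,He,Ru,Th$ contain, respectively,
$$2^4{:}A_6,\quad 2^3{:}7,\quad \mathrm U_3(3),\quad \mathrm L_2(16),\quad \mathrm{Sp}_4(4),\quad A_8,\quad \mathrm L_3(3).$$
The other nineteen contain $M_{11}$.

**Step 4: the remaining groups.** Suppose that $y$ normalizes two subgroups $Q_1,Q_2$ that generate $S$ and have order invertible in $k$. Projection embeds $C_V(y)$ in $C_{[V,Q_1]}(y)\oplus C_{[V,Q_2]}(y)$, since the kernel is fixed by $S$. Thus
$$f(y)\le f_{[V,Q_1]}(y)+f_{[V,Q_2]}(y).\tag{3.3}$$

*The group $\mathrm U_3(4)$.* Let $y$ generate a torus of order 15 normalizing two opposite Sylow 2-subgroups. Let $Q$ be either of them and put $Z=Z(Q)$. Then $y$ cyclically permutes the 15 nontrivial characters of $Q/Z$ and the 3 nontrivial characters of $Z$.

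On a nontrivial weight space of $Z$, the group $Q$ acts as an extraspecial group of order 32. So each composition factor $U$ of $Q\langle y^3\rangle$ on that space has dimension 4. Coset representatives for $Q/Z$ give a basis of $\operatorname{End}(U)$, which $y^3$ permutes up to scalars in four orbits. The centralizer of $y^3$ in $\operatorname{End}(U)$ therefore has dimension at most 4, which forces every eigenspace of $y^3$ on $U$ to be one-dimensional.

By (2.1), $f_{[V,Q]}(y)\le\max(1/15,1/12)$. By (3.3), $f(y)\le1/6$, a contradiction.

*The group $\mathrm L_2(q)$ with $q\ge17$ not a power of $p$.* Apply (3.3) to two opposite unipotent subgroups and a generator $y$ of the split torus. The orbits of $y$ on their nontrivial characters have length $(q-1)/2$. Hence $f(y)\le4/(q-1)\le1/4$, a contradiction.

*The small groups.* The following table is read from [At, JLPW]. It lists the pairs $(\dim U,\dim C_U(x))$ for nontrivial irreducible modules $U$, combined over all the indicated characteristics $p\ne2$, including 0.

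| $S$ | $p$ | order of $x$ | pairs |
|---|---|---|---|
| $\mathrm L_2(5)$ | $\ne5$ | 5 | (3,1), (4,0), (5,1) |
| $\mathrm L_2(7)$ | $\ne7$ | 7 | (3,0), (6,0), (7,1), (8,2) |
| $\mathrm L_2(9)$ | $\ne3,5$ | 5 | (5,1), (8,2), (9,1), (10,2) |
| $\mathrm L_2(9)$ | $5$ | 4 | (5,1), (8,2), (10,2) |
| $\mathrm L_2(11)$ | $\ne11$ | 11 | (5,0), (10,0), (11,1), (12,2) |
| $\mathrm L_2(13)$ | $\ne13$ | 13 | (7,1), (12,0), (13,1), (14,2) |
| $A_7$ | $\ne7$ | 7 | (6,0), (8,2), (10,1), (13,1), (14,2), (15,3), (21,3), (35,5) |
| $A_7$ | $7$ | 5 | (5,1), (10,2), (14,2), (21,5), (35,7) |

The only ratio above $1/4$ occurs for $A_5$ in dimension 3.

*The group $\mathrm L_2(q)$ with $q$ a power of $p$.* By Steinberg's tensor product theorem, the weights of an irreducible module $U$ are the integers $\sum_i(2c_i-a_i)p^i$ with $0\le c_i\le a_i$, for fixed $a_i\le p-1$. They are distinct and lie in $[-(q-1),q-1]$. So a generator of the nonsplit torus fixes only the zero weight space, which has dimension at most 1. Since nontrivial irreducible modules have dimension at least 3, $(*)$ forces a constituent of dimension 3. ∎

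**Remark 3.2.** Each group in the conclusion has elements $x_1,x_2$ of coprime orders such that $f_U(x_1)\le1/3$ and $f_U(x_2)\le3/5$ for every nontrivial irreducible $U$.

For $A_5$ with $p\ne5$, take elements of orders 5 and 2. In defining characteristic, take generators of the tori of orders $(q+1)/2$ and $(q-1)/2$. The second fixes only the weights $0,\pm(q-1)$, and the last two occur only in the Steinberg module, of dimension $q\ge5$.

## 4. Groups without abelian normal subgroups

Here we prove Theorem A′ when $G$ has no nontrivial abelian normal subgroup. Let $N=S_1\times\dots\times S_t$ be a minimal normal subgroup, with simple factors $S_i$.

For $I\subseteq\{1,\dots,t\}$, let $V_I$ be the sum of the irreducible $N$-submodules on which exactly the factors $S_i$ with $i\in I$ act nontrivially. By Clifford's theorem, $G$ permutes the nonzero $V_I$ transitively. In particular, the sets $I$ that occur have the same size.

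**Claim.** *Only one $V_I$ is nonzero.*

Suppose not, and choose $g\in G$ fixing none of them. Let $W=V_1\oplus\dots\oplus V_d$ be the sum over a cycle of $g$, where $V_j=V_{I_j}$ and $gV_j=V_{j+1}$. We show that the average of $f_W$ over $gN$ is at most $1/4$. Summing over the cycles then contradicts $(*)$. For $d\ge4$ the bound follows from (2.1).

Let $d=2$ and put $X=\prod_{i\in I_1\setminus I_2}S_i$. For $h\in gN$ and $x\in X$, the element $(hx)^2$ acts on $V_1$ as $h^2x$. Also $h^2$ normalizes $X$, and $X$ has no trivial composition factor on $V_1$. By (F4) and (2.1), the average of $f_W$ over $hX$ is at most $1/4$.

Let $d=3$. Choose $i\in I_1\setminus I_3$, and choose $x\in S_i$ with two conjugates generating $S_i$. For $h\in gN$, the element $(hx)^3$ acts on $V_1$ as $h^3(h^{-1}xh)x$. The factor $h^{-1}S_ih$ acts nontrivially on $V_3$, so it differs from $S_i$. Lemma 2.1 gives $f_{V_1}((h^{-1}xh)x)\le1/2$. A vector of $V_1$ fixed by both $h^3$ and $(hx)^3$ is fixed by $(h^{-1}xh)x$. Hence
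$$f_{V_1}(h^3)+f_{V_1}((hx)^3)\le3/2.$$
Averaging over $h$ and using (2.1) gives the bound $1/4$. This proves the claim.

The unique set $I$ is $G$-invariant, so every $S_i$ acts without trivial constituents. Proposition 3.1 now applies to each $S_i$. If $t\ge2$, choose $x_1\in S_1$ and $x_2\in S_2$ as in Remark 3.2. The constituents of $N$ are tensor products, so $f(x_1x_2)\le\frac13\cdot\frac35$, a contradiction.

Thus $N$ is simple and all its constituents have dimension 3. These modules are orthogonal: they are Frobenius twists of the adjoint module of $\mathrm L_2(q)$, or the icosahedral modules of $A_5$.

If $C_G(N)\ne1$, it contains another minimal normal subgroup $N_1$, to which the same conclusions apply. Elements $x\in N$ and $x'\in N_1$ of distinct prime orders then have $f(xx')=1/9$. So $C_G(N)=1$ and $G\le\operatorname{Aut}(N)$.

Let $U$ be a constituent of $N$ and let $J$ be its inertia group in $G$. In defining characteristic, $J=G\cap\mathrm{PGL}_2(q)$. For $A_5$ with $p\ne5$, we have $J=N$. In both cases $J$ is normal in $G$, the quotient $G/J$ is cyclic of some order $m$, and $V$ is induced from an extension $\widehat U$ of $U$ to $J$.

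If $J=\mathrm{PGL}_2(q)$, there are two extensions: one with image in $\mathrm{SO}_3$, and its twist by the sign character. An element of order $q+1$ has no nonzero fixed vector on the latter, nor on its $G$-conjugates. So in all cases $J$ acts faithfully on $\widehat U$ as a subgroup of $\mathrm{SO}_3$.

Let $g$ generate $G$ modulo $J$. By (2.1) and $(*)$, we have $m\le3$. If $m>1$, then $h^m=1$ for all $h\in gN$, since otherwise $f(h)=1/(3m)$.

For $m=2$, this means that $g$ inverts every element of $N$, which is impossible. For $m=3$, note that $N$ has one class of involutions, so some $h\in gN$ centralizes an involution $s\in N$. Then $h^3$ and $(hs)^3=h^3s$ cannot both be trivial. Hence $m=1$ and $V=\widehat U$, as required. ∎

## 5. A lemma on permutation groups

Define
$$\omega(1)=\tfrac12,\qquad\omega(2)=\tfrac14,\qquad\omega(e)=\tfrac1e\quad(e\ge3).$$
The *weight* $\omega(y)$ of a permutation $y$ is the average of $\omega(e)$ over all points, where $e$ is the length of the cycle through the point. Since $\omega(e')\le\omega(e)$ whenever $e\mid e'$, the weight in a transitive action is at most the weight in any quotient action.

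If $y$ fixes at most one sixth of the points and all its other cycles have length at least 5, then
$$\omega(y)\le\tfrac16\cdot\tfrac12+\tfrac56\cdot\tfrac15=\tfrac14.\tag{5.1}$$

**Lemma 5.1.** *Let $H$ act transitively on a finite set. Let $K=S^t$ be a nonabelian minimal normal subgroup that acts nontrivially. Then some element of $K$ has weight at most $1/4$.*

Related bounds on numbers of cycles, with the same reduction to primitive actions, appear in [GGL, §3].

*Proof.* Choose a primitive quotient of one $K$-orbit and transport it by $H$ to the other orbits. A maximal subgroup of $S^t$ is the preimage either of a maximal subgroup of one factor, or of a diagonal subgroup in a product of two factors. All our quotients have the same type and the same degree $m$.

In the diagonal case, take $(x,\dots,x)$ with $x$ of prime order at least 5. It fixes a proportion at most $1/|x^S|$ of each quotient. By Burnside's theorem $|x^S|$ is not a prime power, so $|x^S|\ge6$ and (5.1) applies.

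In the other case we again use elements $(y,\dots,y)$. It suffices to find a probability distribution on $S$ whose expected weight is at most $1/4$ in every primitive action of $S$ of degree $m$.

*Suppose that $S=\mathrm O_8^+(2)$.* An element $x$ of order 7 has centralizer of order 7, and nontrivial irreducible characters have degree at least 28 [At]. So $x$ fixes a proportion at most $1/29+\sqrt7/28<1/6$ of the points, and (5.1) applies.

*Suppose that $S\ne\mathrm O_8^+(2)$ and $m\ge24$.* By (F2), $S=\langle s,x\rangle$ with $s$ an involution and $x$ of order prime to 6. Put $z=(sx)^{-1}$. In any transitive action of degree $m$, let $b$ be the number of fixed points of $x$. Then
$$m\,\omega(z)\le c(z),\qquad m\,\omega(x)=c(x)-b/2,\qquad c(s)\ge m/2.$$
By (F1), and because nontrivial cycles of $x$ have length at least 5,
$$m(\omega(x)+\omega(z))\le\frac m2+2-\frac b2,\qquad m\,\omega(x)\le\frac m5+\frac{3b}{10}.$$
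Add three times the first inequality to five times the second. This gives
$$8\omega(x)+3\omega(z)\le\frac52+\frac6m\le\frac{11}4.$$
So choose $x$ with probability $8/11$ and $z$ with probability $3/11$.

*Suppose that $m\le23$.* If $S=A_m$, use a cycle of odd length $m$ or $m-1$. The other simple primitive groups are as follows [DM, Appendix B].

| $S$ (degrees $m$) | element order |
|---|---|
| $A_5$ (6, 10), $A_6$ (10, 15), $A_7$ (15), $A_8$ (15) | 5 |
| $\mathrm L_2(7)$ (7, 8), $A_7$ (21), $\mathrm L_3(4)$ (21) | 7 |
| $\mathrm L_2(8)$ (9) | 9 |
| $\mathrm L_2(11)$ (11, 12), $M_{11}$ (11, 12), $M_{12}$ (12), $M_{22}$ (22) | 11 |
| $\mathrm L_3(3)$ (13), $\mathrm L_2(13)$ (14) | 13 |
| $\mathrm L_2(16)$ (17), $\mathrm L_2(17)$ (18) | 17 |
| $\mathrm L_2(19)$ (20) | 19 |
| $M_{23}$ (23) | 23 |

In each case an element of the stated order has at most one fixed point, and its other cycles have length at least 5. So (5.1) applies. ∎

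## 6. Abelian normal subgroups

Let $G$ be as in Theorem A′, and let $A\ne1$ be an abelian normal subgroup. Since $G$ is irreducible, $A$ is diagonalizable. Write $A^*=\operatorname{Hom}(A,k^\times)$ additively, and let $V=\bigoplus_{\lambda\in\Omega}V_\lambda$ be the weight decomposition. The set $\Omega$ generates $A^*$, and $H=G/C_G(A)$ acts faithfully and transitively on it.

All weights have the same order $r$, which is the exponent of $A$. The average of $f$ over $A$ is $1/r$. So $(*)$ gives
$$r\in\{2,3\}.\tag{6.1}$$

For $h\in H$ and $\lambda\in\Omega$, let $d$ be the length of the $h$-cycle through $\lambda$, and let $\sigma\in A^*$ be the sum of that cycle. Put
$$w(h,\lambda)=\begin{cases}1/d&\text{if }\sigma=0,\\ 1/(rd)&\text{if }\sigma\ne0.\end{cases}$$
Let $w(h)$ be the average of $w(h,\lambda)$ over $\lambda\in\Omega$.

If $g\in G$ maps to $h$ and $a\in A$, then $(ga)^d$ acts on $V_\lambda$ as $\sigma(a)g^d$. When $\sigma\ne0$, the scalar $\sigma(a)$ is equidistributed over the $r$-th roots of unity. By (2.1), the average of $f$ over $gA$ is at most $w(h)$. Hence
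$$w(h)>1/4\quad\text{for all }h\in H.\tag{6.2}$$

Let $\overline\Omega$ be the set of $\mathbb F_r$-lines spanned by elements of $\Omega$. If the line of $\lambda$ lies in an $h$-cycle of length $e$, then
$$w(h,\lambda)\le\omega(e).\tag{6.3}$$
This is clear unless $e=d=2$. In that case $\lambda$ and $h\lambda$ are independent, so $\sigma\ne0$.

A perfect subgroup that is trivial on $\overline\Omega$ is trivial on $\Omega$. So Lemma 5.1, (6.2) and (6.3) give:

**Lemma 6.1.** *Every minimal normal subgroup of $H$ is abelian.*

Call $h$ *bad at $\lambda$* if $d=3$ and $\sigma=0$. If $3\mid d$, then $w(h,\lambda)=1/3$ when $h$ is bad at $\lambda$, and $w(h,\lambda)\le1/6$ otherwise.

**Lemma 6.2.** *If $A$ is minimal normal in $G$, then $|A|=4$ and $|\Omega|=3$.*

*Proof.* We have $H\ne1$, since a nonidentity scalar has no nonzero fixed vector. Let $K$ be a minimal normal subgroup of $H$. It is an elementary abelian $\ell$-group. As $H$ is faithful and irreducible on $A^*$, we have $\ell\ne r$ and $C_{A^*}(K)=0$. Therefore
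$$A^*=\bigoplus_L C_{A^*}(L),$$
where $L$ runs over the hyperplanes of $K$. Write $\lambda=\sum\lambda_L$ and $\operatorname{supp}\lambda=\{L:\lambda_L\ne0\}$. The size $\nu$ of the support is constant on $\Omega$.

**Step 1: $\{r,\ell\}=\{2,3\}$, and either $|K|=\ell$ or $\nu=2$.**

Suppose that $\nu=1$. If more than one hyperplane occurs, choose $h\in H$ fixing none of those that occur. Then $h$ fixes no element of $\overline\Omega$. It is nowhere bad, since the members of a 3-cycle lie in different summands. Thus $w(h)\le1/4$, a contradiction. So only one hyperplane occurs, and it is trivial by faithfulness. Then $|K|=\ell$, and a generator $y$ has $w(y)\le1/\ell$. Hence $\ell\le3$.

Suppose that $\nu\ge2$. Fix $\lambda$ and choose $y\in K$ uniformly at random.

- If $y$ lies in every member of $\operatorname{supp}\lambda$, then $w(y,\lambda)=1/r$. Call the probability of this $\alpha$.
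- If $y$ lies in no member, then $w(y,\lambda)\le1/\ell$. Call the probability of this $\beta$.
- Otherwise $d=\ell$ and $\sigma$ has a component $\ell\lambda_L\ne0$, so $w(y,\lambda)=1/(r\ell)$.

If $\ell\ge5$, then $\alpha\le1/25$, and the expected value is at most $\frac1{50}+\frac{24}{125}<\frac14$. This contradicts (6.2). So $r\ell=6$, and the expected value is at most
$$\tfrac16+\alpha\left(\tfrac1r-\tfrac16\right)+\beta\left(\tfrac1\ell-\tfrac16\right).$$
If $\nu\ge3$, take linear forms on $K$ defining three members of the support. They give the following upper bounds.

| $(r,\ell)$ | the three forms are | $\alpha$ | $\beta$ | expected value |
|---|---|---|---|---|
| (2,3) | independent | 1/27 | 8/27 | 37/162 |
| (2,3) | dependent | 1/9 | 2/9 | 13/54 |
| (3,2) | independent | 1/8 | 1/8 | 11/48 |
| (3,2) | dependent | 1/4 | 0 | 5/24 |

All four values are below $1/4$. Hence $\nu=2$.

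**Step 2: $K$ is transitive on $\Omega$.**

Suppose not. By (F3), some $h\in H$ of prime power order fixes no $K$-orbit. If $r=3$, Step 1 shows that every $K$-orbit is closed under negation. So for either value of $r$, the element $h$ fixes no element of $\overline\Omega$. By (6.2) and (6.3), it has a 3-cycle on $\overline\Omega$, and is therefore a 3-element.

All cycles on $\Omega$ of elements of $hK$ now have length divisible by 3. We show that, for each $\lambda$, at most half of the elements $x=hy$ with $y\in K$ are bad at $\lambda$. The average of $w$ over $hK$ is then at most $\frac12(\frac13+\frac16)=\frac14$, contradicting (6.2).

*Case (i): $h$ fixes $\operatorname{supp}\lambda$.* As $h$ is a 3-element and $\nu\le2$, it fixes each $L$ in the support and centralizes $K/L$. On $C_{A^*}(L)$, the element $y$ acts as a scalar $c_L$ commuting with $h$. Here $c_L=\pm1$ if $\ell=2$. If $\ell=3$, then $c_L\in\mathbb F_4^\times$ for the $\mathbb F_4$-structure defined by $K/L$. The scalars $c_L$ are uniformly distributed and independent.

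If $\ell=2$, badness requires $(c_Lh)^3\lambda_L=\lambda_L$. This holds for at most one sign.

If $\ell=3$, badness requires, for each $L$ in the support,
$$\lambda_L+c_Lh\lambda_L+c_L^2h^2\lambda_L=0.$$
This cannot hold for all three values of $c_L$, since adding the equations would give $\lambda_L=0$. So for $\nu=2$ the probability of badness is at most $(2/3)^2<1/2$.

For $\nu=1$, the vectors $\lambda$ and $h\lambda$ lie in different $K$-orbits, so they are independent over $\mathbb F_4$. If the equation held for two values of $c_L$, eliminating $h^2\lambda$ would give a nontrivial relation between them. So the probability is at most $1/3$.

*Case (ii): $h$ moves $\Sigma=\operatorname{supp}\lambda$.* Then $\nu=2$, and $h^{-1}\Sigma,\Sigma,h\Sigma$ are distinct. Badness requires
$$x^{-1}\lambda+\lambda+x\lambda=0.$$
If this holds for some $x\in hK$, every hyperplane in one of the three pairs lies in at least two of them. So the pairs form a triangle. Choose $L\in\Sigma\cap h\Sigma$ with $L\notin h^{-1}\Sigma$, and put $L'=h^{-1}L$. The $L$-component of the equation is
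$$\lambda_L+hy\lambda_{L'}=0.$$
As $y$ varies, $y\lambda_{L'}$ takes $\ell$ values equally often. So the probability of badness is at most $1/\ell\le1/2$.

**Step 3.** Now $\Omega=K\lambda$. If $\operatorname{supp}\lambda=\{L_1,L_2\}$, then any $y\in L_1\setminus L_2$ has $w(y)=1/6$, a contradiction. So $|K|=\ell$.

If $r=3$, then $\Omega=\{\pm\lambda\}$ and a generator of $A$ has no nonzero fixed vector. Thus $r=2$, and $\Omega$ consists of three vectors with sum zero. Hence $|A|=4$. ∎

Fix an abelian minimal normal subgroup $N=\{1,a_1,a_2,a_3\}$. Then $p\ne2$ and $V=V_1\oplus V_2\oplus V_3$, where $a_i$ acts as $1$ on $V_i$ and as $-1$ on the other two summands. Put $C=C_G(N)$.

**Lemma 6.3.** *We have $C=N$.*

*Proof.* If $x\in C$ has odd order, then $C_V(xa_i)=C_{V_i}(x)$. Therefore
$$f(x)=\sum_{i=1}^3f(xa_i)>3/4.\tag{6.4}$$
Suppose that $C\ne N$, and choose a chief factor $B/N$ of $G$ with $B\le C$.

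If $B/N$ is nonabelian, then $B'$ is a central product of quasisimple groups and has no trivial constituent on $V$. In each factor choose one of two conjugate generators of order prime to 6, and let $x$ be the product of these elements. Applying Lemma 2.1 to each constituent gives $f(x)\le1/2$, contrary to (6.4).

If $B/N$ is abelian of odd order, then $B$ is abelian of exponent at least 6, contrary to (6.1).

So $B/N$ is an elementary abelian 2-group. Suppose that some $x\in B$ has $x^2\ne1$, say $x^2=a_1$. Neither $x$ nor $xa_2$ has a nonzero fixed vector on $V_2\oplus V_3$, and they differ by a sign on $V_1$. Thus $f(x)+f(xa_2)\le1/3$, a contradiction. Hence $B$ is elementary abelian.

Use the notation of this section with $A=B$. Restriction to $N$ maps $\Omega$ onto the three nontrivial characters of $N$. Let $\overline C$ be the image of $C$ in $H$.

If $\overline C=1$, then $H\le S_3$ and $|\Omega|$ is 3 or 6. If $|\Omega|=3$, then $\Omega$ is a basis of $A^*$, because $|A|\ge8$. Then $-1\in A$, contrary to $(*)$. If $|\Omega|=6$, then $H$ is regular and an involution $h\in H$ has $w(h)=1/4$, contrary to (6.2).

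So we may choose a minimal normal subgroup $K$ of $H$ inside $\overline C$. By Lemma 6.1 it is elementary abelian. It has no fixed point on $\Omega$.

If $K$ has odd order, then by averaging some element of $K$ fixes at most one third of $\Omega$. Lift it to an element $x\in C$ of odd order. Then $f(x)\le\frac13+\frac23\cdot\frac13<\frac34$, contrary to (6.4).

So $K$ is a 2-group. It centralizes both $N$ and the irreducible module $A/N$. The maps $\delta_y:aN\mapsto[a,y]$ therefore give a $G$-equivariant embedding $y\mapsto\delta_y$ of $K$ in $\operatorname{Hom}(A/N,N)$. If some $\delta_y$ is onto, then $y$ is a fixed-point-free involution on $\Omega$ and $w(y)=1/4$. So every nonzero $\delta_y$ has rank 1.

All three subgroups of order 2 in $N$ occur as images, since $G$ permutes them transitively. Two of these maps with different images have the same kernel, as otherwise their sum would be onto. Hence all nonzero $\delta_y$ have the same kernel. This kernel is $G$-invariant, so it is zero and $|A|=8$.

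Since $K$ moves every weight, $\Omega$ consists of all six characters that are nontrivial on $N$. Choose a 3-element $h\in H$ acting nontrivially on $N$. It fixes some $a\in A\setminus N$ and has two 3-cycles on $\Omega$. The cycle with $\lambda(a)=-1$ has nonzero sum. So $w(h)\le\frac12(\frac13+\frac16)=\frac14$, a final contradiction. ∎

It follows that $G$ is $A_4$ or $S_4$. The stabilizer of $V_1$ acts irreducibly on $V_1$ and is cyclic modulo $N$, which acts by scalars. So $\dim V_1=1$ and $\dim V=3$.

For $A_4$, the module $V$ is the rotation representation. For $S_4$, it is the rotation representation or its sign twist. In the sign twist a 4-cycle has eigenvalues $-1,\pm i$, which $(*)$ excludes. Together with Section 4, this proves Theorem A′. ∎

## 7. Proof of Theorem A

Assume that $G$ satisfies $(*)$. We must prove (2).

First let $k$ be algebraically closed, and put $n=\dim V$. Clearly $n\ge2$. By Burnside's theorem, some $n^2$ elements of $G$ form a basis of $M_n(k)$. Let $G_0$ be any finitely generated subgroup containing them.

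Choose a finitely generated subring $R\subseteq k$ such that $G_0\le\mathrm{GL}_n(R)$ and these elements form an $R$-basis of $M_n(R)$. The residue fields of $R$ at maximal ideals are finite, and the intersection of the maximal ideals is zero.

Modulo any maximal ideal, $G_0$ becomes a finite absolutely irreducible group of degree $n$. It satisfies $(*)$, because the rank of $g-1$ cannot increase under reduction. By Theorem A′, $n=3$, the residue characteristic is odd, and the image lies in a special orthogonal group. Thus $\operatorname{char}k\ne2$, and $\det g=1$ for all $g\in G_0$.

Consider the linear equations $g^{\mathsf T}Xg=X$ for a symmetric matrix $X$, where $g$ runs over generators of $G_0$. They have a nonzero solution modulo every maximal ideal. Hence all $6\times6$ minors of the system vanish in $R$, and there is a nonzero solution over $k$. By irreducibility this form is nondegenerate and unique up to a scalar. It is therefore unchanged when $G_0$ is enlarged. So $G\le\mathrm{SO}_3(k)$.

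Now let $k$ be arbitrary. Let $Z$ be the centre of the division algebra $D=\operatorname{End}_G(V)$, and write $\dim_ZD=e^2$. The image of $kG$ is $\operatorname{End}_D(V)$, which is central simple over $Z$. So
$$V\otimes_Z\overline Z\cong W^{\oplus e}$$
for a faithful irreducible module $W$, and $f_W=f_V$. By the case just proved, the characteristic is not 2, $\dim W=3$, and $G\le\mathrm{SO}(W)$.

For $1\ne g\in G$ we now have $\dim_ZC_V(g)=e$. But $C_V(g)$ is a $D$-subspace, so $e^2$ divides $e$. Hence $e=1$, $D=Z$ and $\dim_DV=3$. The invariant symmetric form descends to $D$, since it is defined by linear equations over $D$. This proves (2). ∎

## 8. Proof of Theorem B

Let $F=\mathbb F_q$, and choose $\zeta\in F^\times$ of order 5. Choose $M\in\mathrm{GL}_3(F)$ with irreducible characteristic polynomial. For $x\in F^3$, put $u=Mx$ and
$$Q_x(y)=u_1y_2y_3+u_2y_1y_3+u_3y_1y_2.$$
This quadratic form depends $F$-linearly on $x$.

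Let $P$ be the set of permutations of $F^3\times F$ of the form
$$(x,b):(y,t)\longmapsto(y+x,\ t+b(y)),$$
where $x\in F^3$ and $b-Q_x$ is an $F$-affine function. Translation changes a quadratic form by an affine function, so $P$ is a group. It is a 2-group.

The square of $(x,b)$ is $(0,b')$, where
$$b'(y)=b(y)+b(y+x)=\det(Mx,x,y)+\text{constant}.\tag{8.1}$$
If $x\ne0$, then $x$ and $Mx$ are independent, so $b'$ is nonconstant.

The permutation $\gamma:(y,t)\mapsto(\zeta y,\zeta^3t)$ conjugates $(x,b)$ to $(\zeta x,\ \zeta^3b(\zeta^{-1}\,\cdot))$. So it normalizes $P$. It multiplies $x$ by $\zeta$. When $x=0$, it multiplies the linear part of $b$ by $\zeta^2$ and the constant term by $\zeta^3$. Hence $C_P(\gamma)=1$. Thus $\Gamma=P\langle\gamma\rangle$ is a Frobenius group, and every element outside $P$ has order 5.

For a nontrivial additive character $\psi:F\to\{\pm1\}$, define a $kP$-module $W_\psi$ with basis $(e_y)_{y\in F^3}$ by
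$$(x,b)e_y=\psi(b(y))\,e_{y+x}.$$
The elements $(0,b)$ with $b$ linear act on the $e_y$ by distinct characters, and $P$ permutes the lines $ke_y$ transitively. So $W_\psi$ is absolutely irreducible.

Its conjugates under $\langle\gamma\rangle$ are the modules $W_{\psi_j}$, where $\psi_j(t)=\psi(\zeta^jt)$ and $0\le j\le4$. These are pairwise nonisomorphic, since the constant functions act on them by distinct characters. Hence
$$V=\operatorname{Ind}_P^\Gamma W_\psi=\bigoplus_{j=0}^4W_{\psi_j}$$
is absolutely irreducible of dimension $5q^3$. We compute $f(g)$ for every $g\in\Gamma$.

- If $g\notin P$, then $g$ has order 5 and permutes the five summands cyclically. So $f(g)=1/5$.
- If $g=(0,c)$ with $c$ constant, then $g$ acts on the summands by the signs $\psi_j(c)$. Their product is $\psi(c\sum_j\zeta^j)=1$, so at least one of the five signs is $+1$. Thus $f(g)\ge1/5$.
- If $g=(0,b)$ with $b$ affine and nonconstant, then $b$ takes all values equally often. So $f(g)=1/2$.
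- If $g=(x,b)$ with $x\ne0$, then $g$ permutes the basis lines in 2-cycles. By (2.1), (8.1) and the previous case, $f(g)=\frac12f(g^2)=1/4$.

The image of $\Gamma$ in $\mathrm{GL}(V)$ is the required group. ∎
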